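\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}
\title[Robustly transitive symplectic laminations]{Robustly transitive symplectic laminations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Paradela proved that typical real-analytic unfoldings of certain products of Hamiltonian diffeomorphisms have a large normally hyperbolic lamination with a topologically mixing return map. We give a short proof of this theorem. It dispenses with the elliptic equilibrium and the pinching condition of the original statement, and its domination exponent does not depend on the dimension.

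The main observation is that, as the perturbation tends to zero, the group generated by the scattering maps approximates in the $C^1$ topology the flow of every linear combination of Melnikov potentials. Among these flows one finds a saddle and local translations, and these suffice for robust transitivity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How large are the transitive sets of a typical symplectic map? The answer depends on the regularity. On a compact manifold, a $C^1$ generic symplectomorphism is transitive \cite{ABC05}. In high regularity, KAM tori may confine a set of positive measure. One then looks for transitive sets in their complement, usually near the homoclinic orbits of a partially hyperbolic object, as in Arnold's example \cite{Arn64}.

The basic model is the product of a horseshoe with a symplectic map that it dominates. Nassiri and Pujals \cite{NP12} adapted the blenders of Bonatti and D\'iaz \cite{BD96} to this model, and obtained large robustly transitive sets after specially designed $C^\infty$ perturbations (see also \cite{BR18}). Real-analytic mechanisms that create blenders near a KAM curve were found in \cite{LT26,GP25}. Paradela \cite{Par26a} extended the second of these to any dimension, and deduced that a typical real-analytic unfolding of such a product has a topologically mixing lamination. For two-dimensional leaves he later proved ergodicity at almost every small parameter, again with the help of KAM theory \cite{Par26b}.

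The aim of this note is to prove the main theorem of \cite{Par26a} without KAM theory, normal forms or Diophantine approximation. We first fix the setting.

\subsection{Products of Hamiltonian diffeomorphisms}
Manifolds are connected and have no boundary. Let $(M,\varpi_M)$ and $(N,\varpi_N)$ be real-analytic symplectic manifolds, with $N$ compact. We write $X_H$ for the vector field of a Hamiltonian $H$, which may depend on time $t\in[0,1]$, and $\Phi_H$ for its time-one map. Given real-analytic Hamiltonians $H_M$ on $M$ and $H_N$ on $N$, with time-one maps $F_M$ and $F_N$, put
\[
H_0=H_M+H_N,\qquad F_0=\Phi_{H_0}=F_M\times F_N .
\]
Our only assumption on $F_0$ is the following one, where $\kappa>0$.
\begin{enumerate}[label={[H]}]
\item\label{H} The map $F_M$ has a hyperbolic fixed point $a$ with a transverse homoclinic point and, for some Riemannian metrics,
\[
\|DF_N^{-1}\|^{\kappa+1}\,\|DF_M|_{E^s_a}\|<1,\qquad
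\|DF_N\|^{\kappa+1}\,\|DF_M^{-1}|_{E^u_a}\|<1 .
\]
\end{enumerate}

\subsection{Real-analytic unfoldings}
For $r>1$, let $\mathcal B^\omega_r$ be the set of real-analytic functions $f:M\times N\times[0,1]\to\mathbb R$ with $|f|_{C^r}<1$. It carries the real-analytic topology (see Appendix \ref{app}). The unfolding of $F_0$ in the direction $f$ is the family
\[
F_{\varepsilon,f}=\Phi_{H_0+\varepsilon f}.
\]

\subsection{Main result}
Let $\mathcal R$ be the first return map of a diffeomorphism to an open set $\mathcal Q$, and let $\mathcal X\subset \mathcal Q$ be a union of submanifolds, called leaves, which $\mathcal R$ permutes. We use the following terms.
\begin{itemize}
\item $\mathcal X$ is \emph{locally maximal} if $\mathcal X=\bigcap_{n\in\mathbb Z}\mathcal R^n(\mathcal U)$ for an open set $\mathcal U\subset\mathcal Q$ on which the return time is locally constant.
\item $\mathcal X$ is \emph{normally hyperbolic} if it has a continuous invariant splitting $E^s\oplus E^c\oplus E^u$, with $E^c$ tangent to the leaves, such that $E^s$ is uniformly contracted, $E^u$ is uniformly expanded, and both dominate $E^c$.
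\item $\mathcal R|_{\mathcal X}$ is \emph{topologically mixing} if, whenever $U,V\subset\mathcal X$ are nonempty and open, $\mathcal R^n(U)$ meets $V$ for all large $n$.
\end{itemize}

\begin{thmx}\label{main}
Suppose that $F_0$ satisfies \ref{H} with $\kappa\geq 12$, and let $r>1$. For every $f$ in an open and dense subset of $\mathcal B^\omega_r$ there is $\varepsilon_0(F_0,f)>0$ with the following property. If $0<\varepsilon\leq\varepsilon_0$, there are an open set $\mathcal Q\subset M\times N$ and a set $\mathcal X_\varepsilon\subset\mathcal Q$, homeomorphic to $\mathbb N^{\mathbb Z}\times N$, such that:
\begin{enumerate}
\item $\mathcal X_\varepsilon$ projects onto $N$, and is locally maximal and normally hyperbolic for the first return map $\mathcal R_\varepsilon$ of $F_{\varepsilon,f}$ to $\mathcal Q$;
\item $\mathcal R_\varepsilon$ is topologically mixing on $\mathcal X_\varepsilon$.
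\end{enumerate}
Both properties persist under $C^3$-small symplectic perturbations of $F_{\varepsilon,f}$.
\end{thmx}

\subsubsection*{The assumptions}
Theorem \ref{main} contains \cite[Theorem A]{Par26a}. That result also asks that $F_N$ have a non-degenerate elliptic fixed point and that the normal rates at $a$ be pinched, and its lower bounds on $\kappa$ and $r$ depend on $\dim N$. The version for symplectomorphisms has the same proof (Section \ref{sec:symp}). We do not treat the application to Anosov factors given in \cite{Par26a}.

\subsubsection*{Where the simplification comes from}
In \cite{Par26a}, hyperbolicity along $N$ is produced by composing a scattering map with about $1/\varepsilon$ iterates of the inner dynamics near a KAM torus. A double blender is built from these compositions, joined to the rest of $N$ by a control argument, and transferred to the lamination by shadowing. We make three changes.

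First, the inner dynamics is used only through Poincar\'e recurrence. Transitivity of the lamination is reduced to transitivity of the \emph{group} generated by the scattering maps, so inverses are freely available.

Second, we let $\varepsilon\to0$ before constructing anything. The limit of these groups contains whole flows, and it is easy to see that it satisfies a $C^1$-open criterion for transitivity. No construction at a scale depending on $\varepsilon$ is needed.

Third, we place $\mathcal Q$ around one extra homoclinic channel, whereas in \cite{Par26a} it meets all the channels in use. An arbitrarily long trip through the other channels then counts as a single return, and mixing follows from transitivity.

\subsubsection*{Ideas taken from earlier work}
The passage from recurrence to transitivity is Brin's argument \cite{Bri75}, applied to the usual holonomies of a skew-product (see \cite{AV10}). Recurrence plays a similar role in \cite{NP12,GT17,GLS20a,Par26a}. A reduction to holonomy loops on one leaf is used in \cite{Par26b}, which also suggests seeking expansion in words formed from such loops. The scattering map and its Melnikov formula are due to Delshams, de la Llave and Seara \cite{DLS08}. That iterates of a scattering map follow the Melnikov flow is exploited in \cite{GLS20a}, and the link with control theory appears in \cite{GLS20b,Par26a}; we apply this approximation to derivatives as well as to points. Lemma \ref{lem:criterion} is an elementary relative of the covering arguments of \cite{BD96,NP12,BR18}. A different criterion for stable transitivity is given in \cite{Zha19}. Finally, genericity is proved by bump functions and a dimension count, as in \cite{Par26a}.

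\subsection{An open problem}
Does the group in Proposition \ref{prop:group} act ergodically for every small $\varepsilon$ when it preserves volume? This bears on the exceptional parameters in \cite{Par26b}. Our argument only concerns open sets.

\section{Definitions, main steps and proof of Theorem \ref{main}}\label{sec:outline}

We state four propositions and deduce Theorem \ref{main} from them. They are proved, in the same order, in Sections \ref{sec:lam}--\ref{sec:gen}. Apart from textbook facts, the proofs use only the persistence theorem of Hirsch, Pugh and Shub (Theorem \ref{thm:HPS}).

Write
\[
T=F_N,\qquad \dim N=2d,\qquad m=2d^2+5d .
\]
Since $F_M$ is symplectic, $DF_M|_{E^s_a}$ and $DF_M^{-1}|_{E^u_a}$ have the same spectral radius $\lambda_0$. By \ref{H} with $\kappa\geq12$, we can fix constants such that
\begin{equation}\label{eq:rates}
1\leq\|DT^{\pm1}\|<\alpha,\qquad \lambda_0<\lambda<\vartheta,\qquad \alpha^{13}\vartheta<1 .
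\end{equation}

\subsection{The lamination and its scattering maps}
By Smale's homoclinic theorem, $a$ has infinitely many transverse homoclinic orbits. Choose points $\gamma_0,\dots,\gamma_m$ on $m+1$ different ones. Given a large integer $\ell$, consider the directed graph formed by the edge $a\to a$ and the cycles
\[
a\to F_M^{-\ell}(\gamma_i)\to\dots\to\gamma_i\to\dots\to F_M^{\ell}(\gamma_i)\to a,\qquad i=0,\dots,m .
\]
Let $\Sigma$ be the compact space of bi-infinite paths $x=(x_j)_{j\in\mathbb Z}$ in this graph, with the shift $(\sigma x)_j=x_{j+1}$. We also write $a$ for the constant path, and $\gamma_i$ for the path that leaves $a$ only once and is at $\gamma_i$ at time $0$. Two subsets of $\Sigma$ will be needed:
\begin{align*}
\Sigma'&=\{x: x_j\neq\gamma_0\text{ for all }j\},\\
\Sigma_*&=\{x: x_j=\gamma_0\text{ for $j=0$, for infinitely many $j>0$ and for infinitely many $j<0$}\}.
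\end{align*}
There are countably infinitely many first return loops at the vertex $\gamma_0$. Cutting a path at its visits to $\gamma_0$ therefore gives a homeomorphism $\Sigma_*\simeq\mathbb N^{\mathbb Z}$, which turns the first return map of $\sigma$ into the full shift.

\begin{prop}\label{prop:lam}
For $\ell$ large, there are an open set $\mathcal Q\subset M\times N$ and a $C^3$ neighbourhood $\mathscr U$ of $F_0$ such that every diffeomorphism $F\in\mathscr U$ has the following properties.
\begin{enumerate}
\item \emph{(Skew-product.)} There is a topological embedding $\Psi(x,z)=(\psi_x(z),z)$ of $\Sigma\times N$ in $M\times N$ such that $F\circ\Psi=\Psi\circ\mathcal F$, where $\mathcal F(x,z)=(\sigma x,T_x(z))$ and each $T_x$ is a diffeomorphism of $N$. For $n\in\mathbb Z$ we write $\mathcal F^n(x,z)=(\sigma^nx,T_x^{(n)}(z))$.
\item \emph{(Return map.)} The point $\Psi(x,z)$ lies in $\mathcal Q$ exactly when $x_0=\gamma_0$. The set $\mathcal X=\Psi(\Sigma_*\times N)$ is locally maximal and normally hyperbolic for the first return map $\mathcal R$ of $F$ to $\mathcal Q$.
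\item \emph{(Recurrence.)} If $F$ is symplectic, the points that are recurrent for both $\mathcal F$ and $\mathcal F^{-1}$ are dense in $\Sigma'\times N$.
\item \emph{(Holonomies.)} Fix $k\in\mathbb Z$. For paths $x,y$ that agree on $[k,\infty)$, respectively on $(-\infty,k]$, the limit
\begin{equation}\label{eq:hol}
h^s_{x,y}=\lim_{n\to+\infty}(T_y^{(n)})^{-1}\circ T_x^{(n)},\qquad\text{respectively}\qquad
h^u_{x,y}=\lim_{n\to-\infty}(T_y^{(n)})^{-1}\circ T_x^{(n)},
\end{equation}
exists in $C^2(N,N)$ and depends continuously on $(x,y,F)$.
\end{enumerate}
\end{prop}

For $\star\in\{s,u\}$, the definition \eqref{eq:hol} gives
\begin{equation}\label{eq:equiv}
h^\star_{x,x}=\id,\qquad h^\star_{y,x}=(h^\star_{x,y})^{-1},\qquad
T_y^{(n)}\circ h^\star_{x,y}=h^\star_{\sigma^nx,\sigma^ny}\circ T_x^{(n)} .
\end{equation}
By \eqref{eq:equiv} and uniform continuity, the orbit of $(x,z)$ is forward asymptotic to that of $(y,h^s_{x,y}(z))$, and backward asymptotic to that of $(y,h^u_{x,y}(z))$. The \emph{scattering maps} of $F$ are the diffeomorphisms
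\[
S_i=h^s_{\gamma_i,a}\circ h^u_{a,\gamma_i}:N\to N,\qquad i=1,\dots,m .
\]

\subsection{Groups of close-to-identity maps}
A group of diffeomorphisms of $N$ is \emph{topologically transitive} if any two nonempty invariant open sets meet. Equivalently, every such set is dense.

Consider families of diffeomorphisms $S_{1,\varepsilon},\dots,S_{m,\varepsilon}$ of $N$, defined for $\varepsilon$ near $0$, and the following conditions.
\begin{enumerate}[label={[B\arabic*]}]
\item\label{B1} $S_{i,\varepsilon}(z)$ is $C^2$ in $(z,\varepsilon)$, $S_{i,0}=\id$, and the vector field $Y_i=\partial_\varepsilon S_{i,\varepsilon}|_{\varepsilon=0}$ is $C^2$.
\item\label{B2} The vectors $Y_1(z),\dots,Y_m(z)$ span the tangent space at every $z\in N$.
\item\label{B3} In some chart with values in $\mathbb R^d\times\mathbb R^d$, a linear combination $Y$ of the $Y_i$ satisfies $Y(0)=0$ and $DY(0)=\mathrm{diag}(I,-I)$.
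\end{enumerate}

\begin{prop}\label{prop:group}
Assume \ref{B1}--\ref{B3}. For every small $\varepsilon>0$, the group $G_\varepsilon$ generated by $S_{1,\varepsilon},\dots,S_{m,\varepsilon}$ is topologically transitive. It remains so after a sufficiently $C^1$-small perturbation of its generators.
\end{prop}

\subsection{Mixing of the return map}

\begin{prop}\label{prop:mixing}
Let $F\in\mathscr U$ be symplectic. If its scattering maps generate a topologically transitive group, then $\mathcal R|_{\mathcal X}$ is topologically mixing.
\end{prop}

\subsection{The conditions are typical}

\begin{prop}\label{prop:generic}
For $f$ in an open and dense subset of $\mathcal B^\omega_r$, the scattering maps $S_{i,\varepsilon}$ of $F_{\varepsilon,f}$ satisfy \ref{B1}--\ref{B3}.
\end{prop}

\subsection{Proof of Theorem \ref{main}}
Take $f$ as in Proposition \ref{prop:generic}. For small $\varepsilon>0$ the map $F_{\varepsilon,f}$ lies in $\mathscr U$. Proposition \ref{prop:lam} provides $\mathcal Q$ and $\mathcal X_\varepsilon\simeq\mathbb N^{\mathbb Z}\times N$ satisfying (1). By Proposition \ref{prop:group}, the scattering maps generate a topologically transitive group, so Proposition \ref{prop:mixing} gives (2). The scattering maps depend continuously on $F\in\mathscr U$, so the same reasoning applies to every symplectic map $C^3$-close to $F_{\varepsilon,f}$. \qed

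\section{Construction of the lamination}\label{sec:lam}

In this section we prove Proposition \ref{prop:lam}. Once \eqref{eq:rates} is known, only item (3) uses the symplectic structure. Everything else holds for any compact manifold $N$ and any smooth diffeomorphism $T$ satisfying \eqref{eq:rates}. We will use this in Section \ref{sec:gen}.

\subsection{The horseshoe}
We recall the classical construction, because we need to control the rates. For the facts on hyperbolic sets used here, see \cite[\S\S6.4, 18.1, 18.4]{KH95}. Let $\Gamma\subset M$ be the compact set formed by $a$ and the orbits of $\gamma_0,\dots,\gamma_m$.

\begin{lem}\label{lem:horseshoe}
For $\ell$ large, $\sigma$ is conjugate to the restriction of $F_M$ to a locally maximal hyperbolic set. The conjugacy sends the paths $a,\gamma_i$ to the points $a,\gamma_i$. For a suitable continuous norm on this set, $\|DF_M|_{E^s}\|\leq\lambda$ and $\|DF_M^{-1}|_{E^u}\|\leq\lambda$.
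\end{lem}

\begin{proof}
By transversality, $\Gamma$ is hyperbolic. Its orbits spend a bounded time outside any given neighbourhood of $a$. Hence, for some $n$, both $\|DF_M^n|_{E^s}\|$ and $\|DF_M^{-n}|_{E^u}\|$ are less than $\lambda^n$ on $\Gamma$. Hyperbolicity and these inequalities extend to every compact invariant set in a small neighbourhood of $\Gamma$, and an adapted norm reduces $n$ to $1$.

A path is a pseudo-orbit in $\Gamma$ whose jumps tend to $0$ as $\ell\to\infty$. By the shadowing lemma it is followed by a unique orbit, which depends continuously on the path. Each $\gamma_i$ is isolated in $\Gamma$, so the orbit determines the times at which the path visits $\gamma_i$. These times determine the path. Thus $\Sigma$ embeds equivariantly in $M$. Two nearby paths can be spliced at time $0$, so the image has local product structure and is therefore locally maximal.
\end{proof}

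From now on we fix $\ell$ and regard $\Sigma$ as a subset of $M$.

\subsection{Persistence of the leaves}
Since $\alpha^3\lambda<1$, the map $F_0$ is $3$-normally hyperbolic at the compact lamination $\Sigma\times N$ with leaves $\{x\}\times N$. It is plaque expansive because $\sigma$ is expansive. The persistence theorem \cite[\S\S6--7]{HPS77} (see also \cite{Ber10}) then reads as follows. Closeness to $F_0$ is measured on a fixed compact neighbourhood of $\Sigma\times N$.

\begin{thm}[Hirsch--Pugh--Shub]\label{thm:HPS}
For every diffeomorphism $F$ that is $C^3$-close to $F_0$, there is a continuous family $(\psi_x)_{x\in\Sigma}$ in $C^3(N,M)$ whose graphs $N_x=\{(\psi_x(z),z):z\in N\}$ are pairwise disjoint and satisfy $F(N_x)=N_{\sigma x}$. Their union $\mathcal L$ is normally hyperbolic for $F$. As $F\to F_0$ in $C^3$, the map $\psi_x$ tends in $C^3$ to the constant map $x$, uniformly in $x$.
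\end{thm}

The remaining properties of the leaves come from one estimate.

\begin{lem}\label{lem:attract}
There are $\delta,C>0$ and a $C^3$ neighbourhood $\mathscr U$ of $F_0$ with the following property. Let $F\in\mathscr U$ and $x\in\Sigma$, and let $(q_j,z_j)_{|j|\leq n}$ be an orbit segment of $F$ with $\dist(q_j,\sigma^jx)\leq\delta$ for all $|j|\leq n$. Then
\[
\dist(q_0,\psi_x(z_0))\leq C\vartheta^n .
\]
In particular, if $\dist(q_j,\sigma^jx)\leq\delta$ for all $j\in\mathbb Z$, then $q_0=\psi_x(z_0)$.
\end{lem}

\begin{proof}
Use exponential charts of $M$ centred at the points $\sigma^jx$, with the norm $|w|=\max(|w^s|,|w^u|)$ given by Lemma \ref{lem:horseshoe}. In the $j$-th chart, replace the coordinate $q$ by $w=q-\psi_{\sigma^jx}(z)$. In these coordinates $F$ preserves $\{w=0\}$.

Choose $\beta>0$ with $\lambda+\beta\leq1$ and $\lambda^{-1}-\beta\geq\vartheta^{-1}$. If $\delta$ and $\mathscr U$ are small, the $w$-derivative of the $w$-component of $F$ is $\beta$-close to $DF_M(\sigma^jx)$. Hence
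\[
|w_{j+1}-DF_M(\sigma^jx)\,w_j|\leq\beta|w_j| .
\]
Suppose that $|w_0^u|\geq|w_0^s|$. Then $|w_1^u|\geq\vartheta^{-1}|w_0|\geq|w_1^s|$, and by induction $|w_n|\geq\vartheta^{-n}|w_0|$. In the opposite case, the same argument for $F^{-1}$ gives $|w_{-n}|\geq\vartheta^{-n}|w_0|$. Since $w_{\pm n}$ are bounded, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lam}}

\subsubsection*{The skew-product}
Item (1) follows from Theorem \ref{thm:HPS}, with
\begin{equation}\label{eq:fibre}
T_x(z)=\pi_NF(\psi_x(z),z),\qquad T_x^{-1}(z)=\pi_NF^{-1}(\psi_{\sigma x}(z),z),
\end{equation}
where $\pi_N$ is the projection to $N$. Shrink $\mathscr U$ so that $\dist(\psi_x(z),x)\leq\delta/2$ and $\|DT_x^{\pm1}\|\leq\alpha$, and so that $\psi_x$ and $T_x^{\pm1}$ are bounded in $C^3$, uniformly in $x$ and $F$.

\subsubsection*{The return map}
Let $O$ and $O'$ be small disjoint open neighbourhoods in $M$ of the compact sets $\{x\in\Sigma:x_0=\gamma_0\}$ and $\{x\in\Sigma:x_0\neq\gamma_0\}$. Put
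\[
\mathcal Q=O\times N,\qquad \mathcal V=(O\cup O')\times N .
\]
After shrinking $\mathscr U$, the leaf $N_x$ lies in $\mathcal Q$ if $x_0=\gamma_0$, and in $O'\times N$ otherwise.

A full orbit of $F$ in $\mathcal V$ projects to a pseudo-orbit of $F_M$ near $\Sigma$. Since $\Sigma$ is locally maximal, this pseudo-orbit is $\delta$-shadowed by an orbit in $\Sigma$, provided $O$, $O'$ and $\mathscr U$ are small. By Lemma \ref{lem:attract}, $\mathcal L=\bigcap_{n\in\mathbb Z}F^n(\mathcal V)$.

Let $\mathcal U$ be the set of points of $\mathcal Q$ that return to $\mathcal Q$ without leaving $\mathcal V$. It is open, and the return time is locally constant on it. A point has its full $\mathcal R$-orbit in $\mathcal U$ exactly when it lies in $\mathcal L\cap\mathcal Q$ and returns infinitely often in both time directions. This says that $\mathcal X=\bigcap_{n\in\mathbb Z}\mathcal R^n(\mathcal U)$. On $\mathcal U$ the map $\mathcal R$ is locally a positive power of $F$, so $\mathcal X$ inherits normal hyperbolicity from $\mathcal L$. This proves (2).

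\subsubsection*{Recurrence}
The forms $\varpi_x=\psi_x^*\varpi_M+\varpi_N$ on $N$ are non-degenerate when $\mathscr U$ is small, because $D\psi_x$ is small. If $F$ is symplectic, then $T_x^*\varpi_{\sigma x}=\varpi_x$. So, if $x$ has period $n$, the map $T_x^{(n)}$ preserves the volume form $\varpi_x^d$. By Poincar\'e's theorem, almost every point of $\{x\}\times N$ is recurrent in both directions. Periodic paths are dense in $\Sigma'$, which proves (3).

\subsubsection*{Holonomies}
There is $n_0$ such that two paths that agree on $[-n_0,n_0]$ are $\delta/2$-close in $M$. If $x$ and $y$ agree on $[-n,n]$, we can apply Lemma \ref{lem:attract} to $x$ and the orbit of $\Psi(y,z)$, over the times $|j|\leq n-n_0$. Together with \eqref{eq:fibre}, this gives
\begin{equation}\label{eq:holder}
\dist_{C^0}(T_x^{\pm1},T_y^{\pm1})\leq C\vartheta^n .
\end{equation}

Now let $x,y$ agree on $[k,\infty)$, and put $h_n=(T_y^{(n)})^{-1}\circ T_x^{(n)}$. Embed $N$ in a Euclidean space. The constants below may depend on $k$, but not on $x,y,F,n$. We have
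\[
h_{n+1}=(T_y^{(n+1)})^{-1}\circ T_{\sigma^nx}\circ T_x^{(n)},\qquad
h_{n}=(T_y^{(n+1)})^{-1}\circ T_{\sigma^ny}\circ T_x^{(n)},
\]
so \eqref{eq:holder} gives $|h_{n+1}-h_n|_{C^0}\leq C(\alpha\vartheta)^n$.

The map $h_n$ is a composition of $2n$ maps that are bounded in $C^3$ and have first derivative at most $\alpha$. As $\alpha>1$, the chain rule and induction on the number of factors give $|D^jh_n|\leq C\alpha^{2nj}$ for $j=1,2,3$. The interpolation inequality $|\cdot|_{C^2}\leq C|\cdot|_{C^0}^{1/3}|\cdot|_{C^3}^{2/3}$ then yields
\[
|h_{n+1}-h_n|_{C^2}\leq C(\alpha\vartheta)^{n/3}\alpha^{4n}=C(\alpha^{13}\vartheta)^{n/3}.
\]
By \eqref{eq:rates}, $h_n$ converges in $C^2$, uniformly in $(x,y,F)$.

For continuity of the limit, it is enough to show that $\psi_x\in C^2(N,M)$ depends continuously on $(x,F)$. Let $(x^\nu,F^\nu)\to(x,F)$. The corresponding maps are bounded in $C^3$, hence precompact in $C^2$. If $\psi$ is a limit point, the $F$-orbit of each $(\psi(z),z)$ follows that of $x$ within $\delta$. So $\psi=\psi_x$ by Lemma \ref{lem:attract}.

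The unstable holonomies are obtained in the same way from $F^{-1}$. This proves (4). \qed

\section{Transitivity of groups generated by close-to-identity maps}\label{sec:group}

In this section we prove Proposition \ref{prop:group}. We give an open criterion for transitivity, and then check it on the limit of the groups $G_\varepsilon$.

\subsection{A criterion}
Work in the chart of \ref{B3}, with the norm $|(u,v)|=\max(|u|,|v|)$. Let $D_\rho$ be the closed ball of radius $\rho$ about $0$, and let
\[
A(u,v)=(4u,v/4).
\]

\begin{lem}\label{lem:criterion}
Let $G$ be a group of $C^1$ diffeomorphisms of $N$, and let $\rho>0$ be such that $D_{5\rho}$ lies in the chart. Suppose that:
\begin{enumerate}[label={\rm(\alph*)}]
\item every point of $N$ is sent into $\operatorname{int}D_\rho$ by some element of $G$;
\item for every $p\in D_\rho$ and each sign, some $g\in G$ maps $D_{5\rho}$ into the chart and satisfies
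\[
g(p)\in\operatorname{int}D_\rho,\qquad \|Dg-A^{\pm1}\|<1\quad\text{on }D_{5\rho}.
\]
\end{enumerate}
Then $G$ is topologically transitive.
\end{lem}

\begin{proof}
A \emph{horizontal disc} with centre $p=(u_0,v_0)$ and radius $R$ is the graph $v=\varphi(u)$ of a $\frac12$-Lipschitz map on $\{|u-u_0|\leq R\}$ with $\varphi(u_0)=v_0$. \emph{Vertical discs} are defined by exchanging $u$ and $v$.

Let $\Delta$ be a horizontal disc with centre $p\in D_\rho$ and radius $R\leq4\rho$, so that $\Delta\subset D_{5\rho}$. Take $g$ from (b) with the plus sign. Then
\[
g(u,\varphi(u))=\big(4u+e_1(u),\ \tfrac14\varphi(u)+e_2(u)\big),
\]
where $e_1$ and $e_2$ are $1$-Lipschitz. The first component expands distances by a factor of at least $3$. It takes every value $u'$ within $3R$ of its value at $u_0$, since $u\mapsto(u'-e_1(u))/4$ is then a contraction of $\{|u-u_0|\leq R\}$ into itself. The second component is $\frac98$-Lipschitz, and $\frac98\cdot\frac13<\frac12$. Hence $g(\Delta)$ contains a horizontal disc with centre $g(p)\in D_\rho$ and radius $3R$.

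Let $U,V$ be nonempty invariant open sets. By (a), $U$ contains a small horizontal disc centred in $D_\rho$. Repeating the previous step, we find in $U$ such a disc $v=\varphi(u)$ of radius $4\rho$. Using the minus sign in (b), we likewise find in $V$ a vertical disc $u=\tilde\varphi(v)$ of radius $4\rho$ centred in $D_\rho$. Both $\varphi$ and $\tilde\varphi$ are contractions of the closed ball of radius $3\rho$ about $0\in\mathbb R^d$ into itself. If $u$ is the fixed point of $\tilde\varphi\circ\varphi$, then $(u,\varphi(u))\in U\cap V$.
\end{proof}

\subsection{The limit group}
Define
\[
G_*=\{g\in\mathrm{Diff}^1(N):\ \dist_{C^1}(g,G_\varepsilon)\to0\text{ as }\varepsilon\to0^+\}.
\]
Since $\mathrm{Diff}^1(N)$ is a topological group, $G_*$ is a closed subgroup. We write $\phi_Z^t$ for the flow of a vector field $Z$.

\begin{lem}\label{lem:euler}
Under \ref{B1}, the group $G_*$ contains the flow of every linear combination of $Y_1,\dots,Y_m$.
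\end{lem}

\begin{proof}
Let $S_\varepsilon$ be any family as in \ref{B1}, with derivative $Z$ at $\varepsilon=0$. We claim that, for $t>0$,
\begin{equation}\label{eq:euler}
S_\varepsilon^{\lfloor t/\varepsilon\rfloor}\longrightarrow\phi_Z^t\quad\text{in }C^1\text{ as }\varepsilon\to0^+ .
\end{equation}
This is the convergence of Euler's method on the tangent bundle. The maps $DS_\varepsilon$ and $D\phi_Z^\varepsilon$ have norm $1+O(\varepsilon)$, so the first $\lfloor t/\varepsilon\rfloor$ iterates of unit vectors stay in a compact set. On compact sets the two maps differ by $o(\varepsilon)$. Also, $D\phi_Z^s$ is the flow of a $C^1$ vector field, so it is Lipschitz on compact sets, uniformly for $s\in[0,t]$. Adding the $\lfloor t/\varepsilon\rfloor$ errors gives $o(1)$, which proves \eqref{eq:euler}.

By \eqref{eq:euler}, $G_*$ contains the flow of each $Y_i$. It therefore contains the family $\phi_{Y_1}^{c_1\varepsilon}\circ\dots\circ\phi_{Y_m}^{c_m\varepsilon}$, for any $c\in\mathbb R^m$. Apply \eqref{eq:euler} to this family. As $G_*$ is a closed group, it contains the flow of $\sum c_iY_i$.
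\end{proof}

\subsection{Proof of Proposition \ref{prop:group}}
We first check that $G_*$ satisfies (a) and (b). For $c\in\mathbb R^m$, let $\tau_c\in G_*$ be the time-one map of $\sum c_iY_i$. By \ref{B2}, the map $c\mapsto\tau_c(z)$ is a submersion at $c=0$ for every $z$. So the orbits of $G_*$ are open. As $N$ is connected, there is only one orbit, and (a) holds for every $\rho$.

For the same reason, each point $p$ near the origin of the chart equals $\tau_{c(p)}(0)$, where $c(p)\to0$ as $p\to0$. By \ref{B3}, the map $g_0=\phi_Y^{\log4}\in G_*$ fixes $0$ and has $Dg_0(0)=A$. The maps
\[
g_0^{\pm1}\circ\tau_{c(p)}^{-1}\in G_*
\]
send $p$ to $0$, and tend to $g_0^{\pm1}$ in $C^1$ as $p\to0$. Hence (b) holds for small $\rho$. Fix such a $\rho$.

Since $N$ and $D_\rho$ are compact, finitely many elements of $G_*$ are enough for (a) and (b). These conditions still hold if we replace those elements by any diffeomorphisms sufficiently $C^1$-close to them. By the definition of $G_*$, the group $G_\varepsilon$ contains such diffeomorphisms for every small $\varepsilon>0$. For fixed $\varepsilon$ they are finitely many words in the generators, so (a) and (b) survive a $C^1$-small change of the generators. Lemma \ref{lem:criterion} concludes the proof. \qed

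\section{From the scattering maps to the skew-product}\label{sec:mixing}

In this section we prove Proposition \ref{prop:mixing}, whose hypotheses are assumed throughout.

\subsection{Transitivity away from the marked channel}

\begin{lem}\label{lem:brin}
If $U,V$ are nonempty open subsets of $\Sigma'\times N$, then $\mathcal F^t(U)$ meets $V$ for arbitrarily large $t$.
\end{lem}

\begin{proof}
Let $W=\bigcup_{n\in\mathbb Z}\mathcal F^n(U)$. For $x\in\Sigma'$ put $C_x=\{z:(x,z)\in\overline W\}$. We claim that
\begin{equation}\label{eq:saturated}
h^\star_{x,y}(C_x)=C_y\qquad\text{whenever $x,y\in\Sigma'$ and $h^\star_{x,y}$ is defined.}
\end{equation}
Suppose that $x,y$ agree on $[k,\infty)$, and let $z\in C_x$. By Proposition \ref{prop:lam}(3), there are recurrent points $(x^\nu,z^\nu)\in W$ converging to $(x,z)$. For large $\nu$ we have $x^\nu_k=y_k$. Let $y^\nu$ be the path that follows $y$ up to time $k$ and $x^\nu$ afterwards, so that $y^\nu\to y$. The point $(y^\nu,h^s_{x^\nu,y^\nu}(z^\nu))$ is forward asymptotic to a recurrent point of the open set $W$. Its orbit therefore enters $W$, and by invariance the point itself lies in $W$. Letting $\nu\to\infty$ gives $h^s_{x,y}(z)\in C_y$. Exchanging $x$ and $y$ gives equality, and the unstable case is symmetric. This proves \eqref{eq:saturated}.

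The paths $x$ with $x_j=a$ for all large $j$ are dense in $\Sigma'$. So $C_x$ has nonempty interior for one of them, and by \eqref{eq:saturated} so does $C_a$. The paths $\gamma_1,\dots,\gamma_m$ lie in $\Sigma'$, so \eqref{eq:saturated} also shows that $S_i(C_a)=C_a$ for $i=1,\dots,m$. Since $C_a$ is closed and the $S_i$ generate a topologically transitive group, $C_a=N$. Using \eqref{eq:saturated} once more, $C_x=N$ for a dense set of paths $x$. Thus $W$ is dense.

Consequently, the open set $\mathcal F^n(U)\cap V$ is nonempty for some $n\in\mathbb Z$. It contains a recurrent point, whose returns to $V$ give arbitrarily large values of $t$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:mixing}}
Identify $\mathcal X$ with $\Sigma_*\times N$. Let $U,V$ be open subsets of $\Sigma\times N$ that meet $\mathcal X$. For every large $n$ we must find $p\in U\cap\mathcal X$ with $\mathcal R^n(p)\in V$.

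\medskip\noindent\textbf{Step 1: fixing the number of returns.}
Take $(x,z)\in U\cap\mathcal X$ and $(y,z')\in V\cap\mathcal X$. We may change $x$ in the far future and $y$ in the far past without leaving $U$ and $V$. Make $y$ equal to $a$ in the far past. Make $x$ run around the cycle through $\gamma_0$ as many times as we wish, and then stay at $a$ forever. For every large $n$, we can arrange in this way that
\begin{equation}\label{eq:count}
\#\{j>0:x_j=\gamma_0\}+\#\{j\leq0:y_j=\gamma_0\}=n .
\end{equation}
Fix $k>0$ such that $x_j=y_{-j}=a$ for all $j\geq k$.

\medskip\noindent\textbf{Step 2: a connection with no returns.}
By Lemma \ref{lem:brin}, there is a sequence of points $(\xi,w)\in\Sigma'\times N$ and times $t\to\infty$ (we omit the index of the sequence) such that
\[
(\xi,w)\to\big(a,h^s_{x,a}(z)\big),\qquad \mathcal F^t(\xi,w)\to\big(a,h^u_{y,a}(z')\big).
\]
Far along the sequence we have $t>2k$ and $\xi_k=\xi_{t-k}=a$. We can then define paths $\zeta,\eta$ and a point $p$ by
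\[
\zeta_j=\begin{cases}x_j,&j\leq k,\\ \xi_j,&j\geq k,\end{cases}\qquad
\eta_j=\begin{cases}\zeta_j,&j\leq t-k,\\ y_{j-t},&j\geq t-k,\end{cases}\qquad
p=\big(\eta,\ h^u_{\zeta,\eta}\circ h^s_{\xi,\zeta}(w)\big).
\]
The path $\eta$ has the past of $x$ and the future of $y$, so $p\in\mathcal X$. Moreover $\eta_t=\gamma_0$, and $\xi$ never visits $\gamma_0$. By \eqref{eq:count}, $\mathcal F^t(p)=\mathcal R^n(p)$.

\medskip\noindent\textbf{Step 3: passing to the limit.}
Along the sequence,
\[
(\xi,\zeta,\eta)\to(a,x,x),\qquad(\sigma^t\xi,\sigma^t\zeta,\sigma^t\eta)\to(a,a,y).
\]
The paths $\xi,\zeta$ agree on $[k,\infty)$, the paths $\zeta,\eta$ agree on $(-\infty,-k]$, and both statements remain true after applying $\sigma^t$. Continuity of the holonomies and \eqref{eq:equiv} therefore give
\begin{align*}
p&\longrightarrow\big(x,\ h^s_{a,x}\circ h^s_{x,a}(z)\big)=(x,z),\\
\mathcal F^t(p)=\big(\sigma^t\eta,\ h^u_{\sigma^t\zeta,\sigma^t\eta}\circ h^s_{\sigma^t\xi,\sigma^t\zeta}\circ T_\xi^{(t)}(w)\big)&\longrightarrow\big(y,\ h^u_{a,y}\circ h^u_{y,a}(z')\big)=(y,z').
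\end{align*}
So eventually $p\in U$ and $\mathcal R^n(p)\in V$. \qed

\section{Genericity of the conditions}\label{sec:gen}

In this section we prove Proposition \ref{prop:generic}.

\subsection{First order expansion of the scattering maps}
Let $\phi^t$ be the flow of $H_0$ from time $0$ to time $t$. For a smooth function $f$ on $M\times N\times[0,1]$, define $K=\int_0^1f(\phi^t(\cdot),t)\,dt$ and the \emph{Melnikov potentials}
\begin{equation}\label{eq:melnikov}
L_i(f)(z)=\sum_{j\in\mathbb Z}\Big(K\big(F_M^j(\gamma_i),T^j(z)\big)-K\big(a,T^j(z)\big)\Big),\qquad i=1,\dots,m .
\end{equation}
The $j$-th term has $C^3$ norm at most $C(\alpha^3\lambda)^{|j|}|f|_{C^4}$, where the norm of $f$ is taken on a fixed compact set. Hence
\[
f\longmapsto L(f)=(L_1(f),\dots,L_m(f))\in C^3(N,\mathbb R^m)
\]
is linear and continuous for that norm. The next lemma is the formula of \cite{DLS08}. In our setting it has a short proof.

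\begin{lem}\label{lem:melnikov}
For every $f\in\mathcal B^\omega_r$, the scattering maps of $F_{\varepsilon,f}$ satisfy \ref{B1}, with $Y_i=X_{L_i(f)}$.
\end{lem}

\begin{proof}
We treat the parameter as one more coordinate along the leaves. For small $\varepsilon_1>0$, the map
\[
(q,z,s)\longmapsto\big(F_{\varepsilon_1\sin s,f}(q,z),\,s\big),\qquad s\in\mathbb R/2\pi\mathbb Z,
\]
is $C^3$-close to $F_M\times(T\times\id)$, and $T\times\id$ satisfies \eqref{eq:rates}. So Section \ref{sec:lam} applies to this map. By Lemma \ref{lem:attract}, the slices $\{s=\mathrm{const}\}$ of its leaves are the leaves of $F_{\varepsilon_1\sin s,f}$. It follows that, for $\varepsilon$ near $0$, the maps $\psi_x$ of $F_{\varepsilon,f}$ are $C^3$ in $(z,\varepsilon)$, and the limits \eqref{eq:hol} hold in $C^2$ jointly in $(z,\varepsilon)$. At $\varepsilon=0$ we have $\psi_x\equiv x$ and $T_x=T$, so $S_{i,0}=\id$. It remains to differentiate \eqref{eq:hol}.

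Say that a family of maps, equal to the identity at $\varepsilon=0$, has \emph{generator} $b$ if its $\varepsilon$-derivative there is $X_b$. Generators add under composition. We have $F_{\varepsilon,f}=F_0\circ\Phi^\varepsilon$, where $\Phi^\varepsilon$ is the time-one map of the Hamiltonian $\varepsilon f(\phi^t(\cdot),t)$. The family $\Phi^\varepsilon$ has generator $K$. By \eqref{eq:fibre},
\[
T^{-1}\circ T_x(z)=\pi_N\Phi^\varepsilon(\psi_x(z),z).
\]
Since $\pi_N\Phi^0(q,z)=z$ does not depend on $q$, the variation of $\psi_x$ does not contribute at first order. So $T^{-1}\circ T_x$ has generator $K(x,\cdot)$. As $T$ is symplectic, $T^{-j-1}\circ T_{\sigma^jx}\circ T^j$ has generator $K(\sigma^jx,T^j(\cdot))$. Composing these maps, we find that $T^{-n}\circ T_x^{(n)}$ has generator
\[
\sum_{0\leq j<n}K(\sigma^jx,T^j(\cdot))\quad\text{if }n>0,\qquad\qquad
-\sum_{n\leq j<0}K(\sigma^jx,T^j(\cdot))\quad\text{if }n<0 .
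\]
By \eqref{eq:hol}, the terms of \eqref{eq:melnikov} with $j\geq0$ add up to a generator of $h^s_{\gamma_i,a}$, and those with $j<0$ to a generator of $h^u_{a,\gamma_i}$. Thus $Y_i=X_{L_i(f)}$, and this vector field is $C^2$.
\end{proof}

\subsection{The Melnikov potentials form a free map}
Let $J_z$ be the space of $2$-jets at $z\in N$ of real functions, modulo constants. Its dimension is $2d+d(2d+1)=m-2d$. A map $N\to\mathbb R^m$ is \emph{free} if the $2$-jets of its components span $J_z$ at every $z$. This notion and the dimension count below are familiar from the isometric embedding problem \cite{Gro86}.

\begin{lem}\label{lem:free}
The set of $f\in\mathcal B^\omega_r$ for which $L(f)$ is free is open and dense.
\end{lem}

\begin{proof}
Openness follows from the continuity of $L$ and the compactness of $N$.

For density, we first note that every smooth map $b:N\to\mathbb R^m$ equals $L(g)$ for a smooth compactly supported $g$. Indeed, choose bump functions $\chi_i$ on $M$ with $\chi_i(\gamma_i)=1$ and $\chi_i=0$ on $\Gamma\setminus\{\gamma_i\}$. Put $K(q,z)=\sum_i\chi_i(q)b_i(z)$ and $g(\cdot,t)=K\circ(\phi^t)^{-1}$. Only the term $j=0$ survives in \eqref{eq:melnikov}, so $L(g)=b$.

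By compactness, there are finitely many maps $b$ whose $2$-jets span $(J_z)^m$ at every $z$. This property is $C^2$-open, so it persists if we replace the corresponding functions $g$ by real-analytic approximations of finite $C^r$ norm (Appendix \ref{app}). Let $E$ be the span of these approximations. Then $E$ is finite-dimensional, and
\begin{equation}\label{eq:onto}
E\ni g\longmapsto j^2_zL(g)\in(J_z)^m\quad\text{is onto for every }z\in N .
\end{equation}

Fix $f\in\mathcal B^\omega_r$. Let $P$ be the manifold of pairs $(z,\mu)$, where $z\in N$ and $\mu\in J_z^*$ has unit length for a fixed bundle metric. Its dimension is $m-1$. The map
\[
\Theta:P\times E\to\mathbb R^m,\qquad \Theta(z,\mu,g)=\big(\mu(j^2_zL_i(f+g))\big)_{i=1}^m,
\]
is $C^1$, and it is a submersion by \eqref{eq:onto}. So $\Theta^{-1}(0)$ is a $C^1$ manifold of dimension $\dim E-1$, and its projection to $E$ has measure zero. For $g$ outside this projection, $L(f+g)$ is free. Such $g$ can be taken arbitrarily small.
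\end{proof}

\subsection{Proof of Proposition \ref{prop:generic}}
Let $L(f)$ be free. Condition \ref{B1} is Lemma \ref{lem:melnikov}. The differentials $dL_i(f)$ span every cotangent space, which gives \ref{B2}. In Darboux coordinates $(u,v)$ centred at any point, some linear combination of the $L_i(f)$ has the same $2$-jet at $0$ as $u\cdot v$, modulo constants. Up to sign, its Hamiltonian vector field satisfies \ref{B3}. Lemma \ref{lem:free} completes the proof. \qed

\subsection{Non-Hamiltonian unfoldings}\label{sec:symp}
Suppose that $F_M$ and $F_N$ are real-analytic symplectomorphisms, not necessarily Hamiltonian. Unfold $F_0$ as $F_0\circ\Phi^\varepsilon$, where $\Phi^\varepsilon$ is the symplectic flow of a real-analytic closed one-form $\theta$. In Lemma \ref{lem:melnikov}, the form $dK$ is replaced by $\theta$. The series obtained by differentiating \eqref{eq:melnikov} now defines closed one-forms on $N$, and their local primitives have well-defined jets in $J_z$. The proof of Lemma \ref{lem:free} applies, with perturbations of $\theta$ by exact forms. Nothing else changes, so Theorem \ref{main} holds for an open and dense set of forms $\theta$.

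\appendix
\section{The real-analytic topology}\label{app}

When $M$ is compact, two real-analytic Hamiltonians are close if their holomorphic extensions are uniformly close on a compact neighbourhood of $M\times N\times[0,1]$ in a complexification \cite[Appendix A]{Par26a}. Lemma \ref{lem:free} uses only two features of this topology.

The first is that it is finer than the $C^4$ topology, by the Cauchy estimates.

The second is that $g\mapsto f+g$ is continuous on $E$. To ensure this, embed $M\times N$ analytically and properly in a Euclidean space \cite{Gra58}, and take the complexification small enough for the embedding to extend to it. The polynomials in $t$ and the Euclidean coordinates are $C^4$-dense among smooth functions, and they are holomorphic on the whole complexification. We take $E$ to consist of such polynomials.

When $M$ is not compact, we use Whitney's approximation theorem \cite{Whi34} in place of polynomials. It approximates a smooth compactly supported function by real-analytic ones in the strong $C^k$ topology, for any finite $k$. The approximations can thus be taken with finite $C^r$ norm. Lemma \ref{lem:free} then holds for any vector space topology on real-analytic Hamiltonians that is finer than $C^4$ convergence on compact sets.

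\end{document}
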